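\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newenvironment{stm}[1]{\par\medskip\refstepcounter{equation}\noindent
{\bf (\theequation) #1.}\ \itshape}{\par\medskip}
\newcommand{\re}[1]{{\bf (\ref{#1})}}
\newcommand{\pf}{\par\medskip\noindent{\em Proof}}
\newcommand{\fp}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cx}{\C^\times}
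\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Frobenius strata of the moduli space\smallskip\\
of stable bundles in large characteristic}

\bigskip\bigskip

\noindent Suppose that $C$ is a smooth projective curve of genus $g\ge2$ in
characteristic $p$, with relative Frobenius morphism $F:C\to C'$. If $V$ is a
stable bundle on $C'$, then $F^*V$ may well be unstable. The moduli space of
stable bundles is divided into {\em Frobenius strata} according to the form this
instability takes. A basic problem, going back to Joshi, Ramanan, Xia and Yu
\cite{jrxy}, is to decide which strata are nonempty and to find their dimensions.
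This paper treats it in arbitrary rank and genus, when $p$ is large.

The two extreme strata are well understood. At one end, the pull-back of a
general stable bundle is a general stable bundle \cite{msub,oss}. At the other
are the dormant opers, studied by Mochizuki \cite{moc}, Joshi and Pauly
\cite{jp1}, and Wakabayashi \cite{wak}. For the strata in between, the
descriptions known to us concern rank 2 \cite{jrxy,lp,jp1}, or particular small
values of the rank and the characteristic, as in \cite{li}.

There are two ways to record the instability of $F^*V$. The traditional one is
its Harder--Narasimhan polygon. The other uses its canonical connection, which by
a theorem of Simpson has a filtration whose associated graded object is a
semistable system of Hodge bundles. Our main result is that, for large $p$,
{\em every} stable system of Hodge bundles of degree divisible by $p$ arises in
this way, and from only finitely many $V$. The curve need not be general, or even
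ordinary.

When the rank and degree are coprime, this settles the problem for the second
stratification. In the same case we also settle it for the closed
Harder--Narasimhan strata, and in every degree we determine which polygons with
integer slopes occur. Two things are not achieved: the lower bound on $p$ is not
explicit, and we do not decide in general whether an individual polygon with
fractional slopes occurs.

The proof is an intersection computation. The connections with a given associated
graded object form a subvariety of middle dimension in the moduli space of
connections. Its class is a polynomial in the universal classes, which is
therefore a relation in the cohomology ring of its complement. If no $F^*V$ lay
on the subvariety, this relation would pull back to the moduli space of bundles.
But Frobenius rescales the universal classes by different powers of $p$, and we
show that the term with the highest power cannot vanish.

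The paper is arranged as follows. Section \ref{review} collects the known results
to be used, and \S\ref{state} states the new ones. Section \ref{degen} shows that
the subvarieties in question are closed and carry many functions. For stable
systems of degree zero, closedness is a recent theorem of Hu \cite{hu}. Section
\ref{class} produces the relation, and \S\ref{lead} computes its leading term.
These three sections take place over $\C$. The passage to characteristic $p$ is
made in \S\ref{reduce}, and \S\ref{wrap} deduces the theorems. Finally,
\S\ref{other} compares the argument with earlier work.

{\em Notation and conventions.} Ground fields are algebraically closed. We fix
$g\ge2$ and a rank $n\ge2$, invertible in the ground field, and put
$$N=n^2(g-1)+1,\qquad D=N+n(n-1)/2.$$
The canonical bundle of $C$ is $K$, and $o\in C$ is a basepoint. A superscript
$s$ on a moduli space indicates its stable locus, and a tilde indicates the
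presence of a flag at $o$. Over $\C$, cohomology has rational coefficients. The
class of a point in $H^2(C)$ is $\sigma$, and $\eta_1,\dots,\eta_{2g}$ is a
symplectic basis of $H^1(C)$.

\section{Review of connections and their moduli}
\label{review}

Let $(E,\nabla)$ be a bundle with connection on $C$. A finite decreasing
filtration by subbundles $E^i$ is {\em transverse} if
$\nabla E^i\subset E^{i-1}\otimes K$. The connection then induces linear maps
$\theta:H_i\to H_{i-1}\otimes K$ between the quotients $H_i=E^i/E^{i+1}$. Any
graded bundle $H=\bigoplus H_i$ with such maps is called a {\em system of Hodge
bundles}. Its {\em type} is the list of ranks and degrees $(r_i,d_i)$ of the
$H_i$, indexed so as to begin at $i=0$.

A connection, or a system of Hodge bundles, is {\em stable} if all nonzero proper
invariant subbundles have smaller slope; semistability is defined likewise. If
$(H,\theta)$ is stable, then so is $(E,\nabla)$.

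We need two general facts. The first is Cartier descent \cite[5.1]{katz}.

\begin{stm}{Theorem}\label{cartier}
In characteristic $p$, the pull-back $F^*V$ carries a canonical connection, which
determines $V$. Its invariant subbundles are exactly the pull-backs of the
subbundles of $V$. In particular, it is stable as a connection if and only if $V$
is stable.
\end{stm}

The second is due to Simpson \cite{simp3}, and in characteristic $p$ to Langer
\cite{langer} and to Lan, Sheng, Yang and Zuo \cite{lsyz}.

\begin{stm}{Theorem}\label{filt}
Every semistable connection has a transverse filtration whose associated graded
system is semistable.
\end{stm}

To compare different characteristics, we must keep the degree bounded, and this
calls for a pole. A {\em twisted $\la$-connection of degree $e$} is a bundle $E$
of rank $n$ and degree $e$, with an operator $\nabla:E\to E\otimes K(o)$ which
satisfies $\nabla(fv)=f\nabla v+\la\,v\,df$ and has scalar residue $-\la e/n$.
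For $\la=0$ this is a Higgs bundle, and for $\la=1$ we call it a {\em twisted
connection}. The pole disappears on $\End E$. It also disappears on the
associated graded of a transverse filtration, so the definitions above still
apply.

A {\em flagged $\la$-connection} has in addition a full flag
$0=L_0\subset L_1\subset\dots\subset L_n=E_o$, and the condition on the residue
is relaxed to
$$(\operatorname{Res}\nabla+\la e/n)\,L_i\subset L_{i-1}.$$
It is {\em stable} if it is semistable and no proper invariant subbundle of slope
$e/n$ contains $L_1$. This is parabolic stability for small generic weights, that
of $L_1$ being much the largest. Stable {\em flagged bundles} are defined in the
same way, without $\nabla$. Those of degree $d$ have a smooth projective fine
moduli space $\tN$ of dimension $D$ \cite{mses}. It maps to the moduli space $\N$
of semistable bundles, and is a flag bundle over $\N^s$.

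The corresponding facts about $\la$-connections are as follows
\cite{simp1,simp2,nit,bnr,yok,alf,langer}.

\begin{stm}{Theorem}\label{moduli}
Let the ground field be $\C$.

{\rm(i)} Semistable twisted $\la$-connections of degree $e$ have a
quasi-projective moduli space $\la:\M\to\C$, with fibers $\M_\la$. Its stable
locus is smooth over $\C$ of relative dimension $2N$. Under the action of
$t\in\cx$ which rescales $\nabla$, every point has a limit as $t\to0$.

{\rm(ii)} The Hitchin map from $\M_0$ to $A=\bigoplus_{i=1}^nH^0(K^i)\cong\C^N$
is proper. Its general fiber $Z$ lies in the stable locus, and consists of the
direct images of the line bundles of a fixed degree on a smooth spectral curve.

{\rm(iii)} Stable flagged $\la$-connections have a quasi-projective fine moduli
space $\tM$, smooth over $\C$ of relative dimension $2D$. Again every point has a
limit as $t\to0$, and the fixed-point set is projective.

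{\rm(iv)} Let $\chi_a=\chi(E(a\,o))$. For $b\gg a\gg0$, the line bundle $\cl$
with fibers
$$\det R\Gamma(E(b\,o))^{\chi_a}\otimes\det R\Gamma(E(a\,o))^{-\chi_b}$$
is ample on $\M_1^s$.
\end{stm}

Part (iv) just names the polarization used in Simpson's construction. In (iii),
limits exist because $\tM$ is projective over the moduli space of semistable
logarithmic $\la$-connections, where they exist by \cite{langer}.

For a stable system $(H,\theta)$ of degree $e$, define its {\em leaf} to be the
set of twisted connections having a transverse filtration with associated graded
$(H,\theta)$. Over $\C$, these are exactly the points of $\M_1$ whose limit is
$(H,\theta)$, and the leaf has dimension $N$ \cite[\S\S4,\,7]{simp3}; the scalar
residue has no effect on the proofs. By Bia\l ynicki-Birula \cite{bb}, the points
of $\M^s$ with this limit form a locally closed subvariety isomorphic to a vector
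space with positive weights. On it $\la$ is a nonzero function of weight 1, hence
linear. So the leaf is a locally closed copy of $\C^N$.

Finally, we need generators for the cohomology. For Higgs bundles of coprime rank
and degree they were found by Markman \cite{mark}. His method was extended to the
parabolic case by Lee and Lee \cite{ll}.

\begin{stm}{Theorem}\label{gen}
The rational cohomology ring of the moduli space $\tM_0$ of strongly parabolic
Higgs bundles is generated by the K\"unneth components of the Chern classes of a
universal bundle, together with the classes $c_1(L_i/L_{i-1})$.
\end{stm}

\section{Statement of the main results}
\label{state}

There is a number $p_0$, depending only on $g$ and $n$, such that the following
three theorems hold for every curve $C$ of genus $g$ in characteristic $p>p_0$.

\begin{stm}{Theorem}\label{main}
Let $(H,\theta)$ be a stable system of Hodge bundles on $C$, of rank $n$ and
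degree divisible by $p$. Then there is a bundle $V$ on $C'$ such that $F^*V$ has
a transverse filtration with associated graded $(H,\theta)$. There are only
finitely many such $V$, and all are stable.
\end{stm}

Let $\N^s$ be the moduli space of stable bundles of rank $n$ and degree $d$ on
$C'$. For a type $\mathbf t=(r_i,d_i)$ of total rank $n$ and total degree $pd$,
let $\N_{\mathbf t}\subset\N^s$ consist of those $V$ for which $F^*V$ has a
transverse filtration whose associated graded is stable of type $\mathbf t$.

\begin{stm}{Theorem}\label{strata}
The set $\N_{\mathbf t}$ is nonempty if and only if there exists a stable system
of Hodge bundles of type $\mathbf t$. It is then locally closed, of pure
dimension
$$\delta(\mathbf t)=1+(g-1)\sum_i(r_i^2+r_ir_{i-1})
+\sum_i(r_id_{i-1}-r_{i-1}d_i).$$
If $n$ and $d$ are coprime, then $\N^s$ is the disjoint union of the
$\N_{\mathbf t}$.
\end{stm}

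In the coprime case, then, the strata are indexed by the types of the fixed points
in the moduli space of Higgs bundles. These types have been listed by explicit
inequalities \cite{bggh}.

The third theorem concerns Harder--Narasimhan polygons. The {\em number of
moduli} of a class of bundles will mean the largest dimension of a variety
parametrizing a family of them in which no isomorphism class occurs infinitely
often.

\begin{stm}{Theorem}\label{hn}
{\rm(a)} Let $m_1\ge\dots\ge m_n$ be integers with sum divisible by $p$. They are
the Harder--Narasimhan slopes, counted with multiplicity, of $F^*V$ for some
stable $V$ if and only if $m_i-m_{i+1}\le2g-2$ for all $i$.

{\rm(b)} Let $n$ and $d$ be coprime. Then the map $V\mapsto F^*V$, from $\N^s$ to
isomorphism classes of bundles, is finite-to-one. The closed stratum
$\N_{\ge\Pi}$, where the polygon of $F^*V$ lies on or above a given polygon $\Pi$,
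is nonempty if and only if some indecomposable bundle of rank $n$ and degree $pd$
has polygon on or above $\Pi$. Its dimension is the number of moduli of all such
indecomposable bundles.
\end{stm}

The necessity of the inequalities in (a) is well known \cite{sb,sun}.

\section{Degenerations with constant associated graded}
\label{degen}

From now until \S\ref{reduce} we work over $\C$, with the degree $e$ fixed. Call a
subvariety $W\subset\M_1$ {\em admissible} if it is closed, irreducible of
dimension $N$, and contained in the stable locus, and its normalization is
quasi-affine. This section provides two kinds of examples. The underlying idea,
that the determinant of cohomology acquires neither a zero nor a pole in a
degeneration, is Hu's \cite{hu}. We need it in any degree and without stability,
so we give a direct proof by Chern--Weil theory.

Let $T$ be a smooth curve with local coordinate $t$ at a point $0$, and let $\bE$
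be a family of twisted connections over $T$. Suppose that away from $0$ it has a
transverse filtration whose associated graded is identified with a constant
family $(H,\theta)$, not necessarily stable. Write $\bH$ for the pull-back of $H$
to any product with $C$.

Extend the filtration over $0$ by saturated subsheaves $\bE^i$. These are
reflexive sheaves on a smooth surface, so they are locally free, and they still
satisfy the transversality condition. The sheaf $\bG=\bigoplus\bE^i/\bE^{i+1}$ is
torsion-free. After shrinking $T$ and multiplying the identification by a power
of $t$, we may regard $\bG$ as a $\theta$-invariant subsheaf of $\bH$. For
$j\ge0$, let $H(j)\subset H$ be the image of $\bG\cap t^j\bH$ in
$t^j\bH/t^{j+1}\bH$. These subsheaves are $\theta$-invariant, increase with $j$,
and equal $H$ for large $j$. The sheaf $\bH/\bG$ has a filtration with quotients
$Q_j=H/H(j)$.

\begin{stm}{Lemma}\label{zero}
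In this situation, $\sum_j(n\deg Q_j-e\rk Q_j)=0$.
\end{stm}

\pf. Restrict to a coordinate disk, which we may take to be $|t|<1$. A $C^\infty$
splitting of the filtration over $0<|t|<1$ identifies $\bE$ with $\bH$ there. Use
it to glue $\bE$ to $\bH$, obtaining a $C^\infty$ bundle $\overline\bE$ on
$C\times\Pj^1$. The subsheaves $\bE^i$ are glued at the same time to bundles
$\overline\bE{}^i$, and $\bG$ extends to a coherent subsheaf
$\overline\bG\subset\bH$. The complexes
$\overline\bE{}^{i+1}\to\overline\bE{}^i$ are $C^\infty$ resolutions of the
summands of $\overline\bG$. So if $h$ is the class of $C\times0$,
$$\ch\overline\bE=\ch\overline\bG=n+e\sigma-h\sum_j(\rk Q_j+\sigma\deg Q_j).$$
Therefore
$$\int\ch_2(\End\overline\bE)
=\int\bigl(2n\ch_2\overline\bE-c_1(\overline\bE)^2\bigr)
=-2\sum_j(n\deg Q_j-e\rk Q_j).$$
It is now enough to find a connection on $\End\overline\bE$ whose curvature
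$\Omega$ satisfies $\tr\Omega^2=0$. Along $C$, the bundle $\End\bE$ has a
holomorphic connection $\nabla$ without poles. Away from $t=0$ it has a
transverse filtration with constant associated graded $(\End H,\vartheta)$, where
$\vartheta=[\theta,\cdot\,]$.

Over the disk, choose a $C^\infty$ connection $\mathbb A$ on $\End\bE$ which is
compatible with the holomorphic structure and extends $\nabla$. Using a partition
of unity, arrange that for $|t|>1/2$ its derivative along $\partial/\partial t$
preserves the filtration and induces $\partial/\partial t$ on the associated
graded. If $x$ is a local coordinate on $C$, then in a holomorphic frame
$\mathbb A=d+P\,dx+P'\,dt$ with $P$ holomorphic. Every term of its curvature is
divisible by $dt$, so $\tr\Omega^2=0$.

For $1/2<|t|<1$, the splitting lets us write
$$\mathbb A=\mathbb A_0+\vartheta+\sum_{w\ge0}\phi_w.$$
Here $\mathbb A_0$ is pulled back from a graded connection on $\End H$ compatible
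with its holomorphic structure, $\phi_w$ is a 1-form raising the grading by $w$,
and $\phi_0$ is divisible by $dx$.

Any connection of this form has $\tr\Omega^2=0$. Indeed, the parts of $\Omega$ in
degrees $-2$ and $-1$ are $\vartheta\wedge\vartheta$ and
$\mathbb A_0\vartheta+[\vartheta,\phi_0]$. Both vanish, since $\vartheta$ is a
holomorphic multiple of $dx$ pulled back from $C$. So $\Omega$ is triangular, with
diagonal part
$$\mathbb A_0^2+\mathbb A_0\phi_0+\phi_0\wedge\phi_0+[\vartheta,\phi_1],$$
and this is divisible by $dx$.

We may therefore multiply the $\phi_w$ by a cutoff function of $|t|$, equal to 1
near $1/2$ and to 0 near 1. The resulting connection extends over $C\times\Pj^1$
and has $\tr\Omega^2=0$ everywhere. \fp

\begin{stm}{Proposition}\label{leaf}
The leaf of a stable system of Hodge bundles is admissible.
\end{stm}

\pf. We need only show that it is closed in $\M_1$. Any point of its closure is
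the limit of a curve in the leaf. After a finite base change, it is therefore
represented by the central fiber of a family $\bE$ as above, with $(H,\theta)$
stable.

By stability, each term in \re{zero} is positive unless $H(j)$ is $0$ or $H$, in
which case it vanishes. So there is an $m$ such that $H(j)=0$ for $j<m$ and
$H(m)=H$. By Nakayama's lemma, $\bG=t^m\bH$. Thus the $\bE^i$ are subbundles, and
the central fiber has associated graded $(H,\theta)$. \fp

For a bundle $E$, let $\Lambda_E$ be the set of isomorphism classes of stable
twisted connections with underlying bundle $E$. If nonempty, it is irreducible of
dimension $N$, in any characteristic. For the stable connections form an open
subset of an affine space of dimension
$h^0(\End E\otimes K)=h^0(\End E)+N-1$, on which $\Aut E$ acts freely modulo
scalars.

\begin{stm}{Proposition}\label{bundle}
If $n$ and $e$ are coprime and $\Lambda_E$ is nonempty, then its closure is
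admissible.
\end{stm}

\pf. In this case $\M_1=\M_1^s$ is a fine moduli space. A direct summand of $E$
inherits a connection with the same residue, so it has slope $e/n$. Hence $E$ is
indecomposable, and $\Aut E$ is the product of the scalars and a unipotent group.
Both act trivially on the fiber of $\cl$. So a basis of this fiber determines a
nonzero rational section $v$ of $\cl$ on the closure of $\Lambda_E$.

Consider a curve through a general point of any prime divisor in the
normalization of this closure. After a finite base change, it gives a family
$\bE$ as above, with $H=E$, $\theta=0$, and the trivial filtration. The inclusion
$\bE\subset\bH$ induces a map on $\det R\Gamma(\,\cdot\,(a\,o))$ whose order at
$t=0$ is
$$\sum_j\chi(Q_j(a\,o))=\frac{\chi_a}{n}\sum_j\rk Q_j,$$
by \re{zero}. The contributions of $a$ and $b$ to the order of $v$ therefore
cancel. So $v$ has no zeros or poles on the normalization. There $\cl$ is both
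trivial and ample, which means that the normalization is quasi-affine. \fp

\section{The class of an admissible subvariety}
\label{class}

Any family $\bE$ of flagged bundles defines {\em universal classes} in the
cohomology of its base, by the formulas
\begin{align*}
z_i&=c_1(L_i/L_{i-1})-c_1(\bE_o)/n,\\
c_1(\bE)&=c_1(\bE_o)+\textstyle\sum_j\ep_j\eta_j+(\deg E)\,\sigma,\\
\ch(\bE)\exp(-c_1(\bE)/n)&=n+\textstyle\sum_{k\ge2}
\bigl(\beta_k+\sum_j\psi_{k,j}\eta_j+\alpha_k\sigma\bigr),
\end{align*}
where the $k$th term in the last sum has degree $2k$. They are unchanged when
$\bE$ is tensored with a line bundle from $C$ or from the base. Note that
$\beta_k=\sum_iz_i^k/k!$.

Let $R$ be the free graded-commutative $\Q$-algebra on the symbols $z_i$,
$\ep_j$, $\psi_{k,j}$ and $\alpha_k$, for $2\le k\le n$. It maps to the cohomology
of the base of any such family. Besides its degree, give each generator a {\em
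weight}, namely the degree of the class on $C$ which it accompanies:
$$\begin{array}{c|cccc}
 & z_i & \ep_j & \psi_{k,j} & \alpha_k\\ \hline
\text{degree} & 2 & 1 & 2k-1 & 2k-2\\
\text{weight} & 0 & 1 & 1 & 2
\end{array}$$

\begin{stm}{Lemma}\label{onto}
The map $R\to H^*(\tM)$ is surjective.
\end{stm}

\pf. Normalize the universal bundle so that $L_1$ is trivial. Then
$c_1(\bE_o)=-nz_1$, so $R$ surjects onto $H^*(\tM_0)$ by \re{gen}. On the other
hand, by \re{moduli}(iii) and \cite[\S1.3]{hrv}, the cohomology of $\tM$
restricts isomorphically to the set of points having a limit as $t\to\infty$.
This set lies in $\tM_0$, so $H^*(\tM)\to H^*(\tM_0)$ is injective. \fp

Now let $W$ be admissible, and let $Y$ be the closure of $\cx\cdot W$ in $\M$.

\begin{stm}{Lemma}\label{dom}
The Hitchin map $Y\cap\M_0\to A$ is surjective.
\end{stm}

\pf. Let $B=\bigoplus B_k$ be the ring of functions on the normalization of $Y$,
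graded by the $\cx$-action. Since limits exist as $t\to0$, we have $B_k=0$ for
$k<0$. The quotient $B/\la B$ embeds in the ring of functions on the divisor
$\la=0$. By \re{moduli}(ii), this ring is a finite graded $\co(A)$-module,
supported on the image of $Y\cap\M_0$. If that closed set had dimension less than
$N$, we would have $\dim(B/\la B)_k=O(k^{N-2})$, and hence
$\dim B_k=O(k^{N-1})$.

But $W$ is closed, so the part of $Y$ where $\la\ne0$ is $W\times\cx$. The
normalization of $W$, being quasi-affine, has $N$ algebraically independent
functions $u_i$. For some $m>0$, all the $\la^mu_i$ lie in $B_m$. Together with
$\la^m$ they are $N+1$ independent elements, so
$\dim B_{km}\ge\binom{k+N}{N}$. This is a contradiction. \fp

Let $\tW\subset\tM_1$ consist of the points of $W$ equipped with arbitrary flags.
It is closed, because $W$ is closed in $\M_1$, and it has dimension $D$. Likewise
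let $\tZ\subset\tM_0$ be the flag bundle over a general Hitchin fiber $Z$.

\begin{stm}{Proposition}\label{tau}
There is an element $\tau\in R$ of degree $2D$ which vanishes in
$H^*(\tM_1\setminus\tW)$, and for which $\int_{\tZ}\tau\ne0$.
\end{stm}

\pf. The closure of $\cx\cdot\tW$ in $\tM$ has codimension $D$. By \re{onto}, its
class is the image of some $\tau\in R$. This closure meets $\tM_1$ only in $\tW$,
which gives the first assertion.

For the second, restrict to the open subset of $\tM$ where the $\la$-connection
is stable without its flag. There $\operatorname{Res}\nabla+\la e/n$ is a section
of the bundle of endomorphisms of $\bE_o$ strictly lowering the flag. Its zero
scheme is the flag bundle $q$ over $\M^s$. This is smooth of the expected
codimension, so its normal bundle is that bundle of endomorphisms, which is the
relative cotangent bundle $T_q^*$.

On this open set our subvariety is $q^{-1}(Y\cap\M^s)$. So the restriction of
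$\tau$ to the flag bundle is the Euler class of $T_q^*$ times $q^*[Y\cap\M^s]$.
Hence
$$\int_{\tZ}\tau=\pm\,n!\int_Z[Y\cap\M^s].$$
The class on the right restricts on $\M_0^s$ to the effective $N$-cycle cut out
on $Y$ by $\la=0$. Its integral over $Z$ is the degree of this cycle over $A$,
which is positive by \re{dom}. \fp

\section{The term of highest weight}
\label{lead}

We next integrate over the space $\tN$ of flagged bundles. Its degree $d$ is
arbitrary, and need not equal $e$. The group $\Sp(2g)$ acts on $R$ through the
index $j$ of $\ep_j$ and $\psi_{k,j}$.

\begin{stm}{Lemma}\label{sp}
The functional $\int_{\tN}$ on $R$ is invariant under the algebraic group
$\Sp(2g)$.
\end{stm}

\pf. We argue as Hausel and Thaddeus do in rank 2 \cite[\S2]{ht}. The space
$\tN$ and its universal classes can be constructed over any family of pointed
curves. So the functional is invariant under the monodromy group of such
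families, which is $\Sp(2g,\Z)$. This is Zariski dense. \fp

\begin{stm}{Proposition}\label{top}
There is a nonzero constant $\kappa$ with the following property. If $\tau\in R$
has degree $2D$, and $\tau_w$ denotes its part of weight $w$, then
$$\int_{\tN}\tau_w=0\ \text{ for }w>2N,\qquad
\int_{\tN}\tau_{2N}=\kappa\int_{\tZ}\tau.$$
\end{stm}

\pf. We may suppose that $\tau$ is a monomial $\zeta\mu\nu$. Here $\zeta$
involves only the $z_i$; $\mu$ involves only $\alpha_2$ and the $\ep_j$; and
$\nu$ involves only the remaining generators. The weight of $\mu$ equals its
degree. The weight of $\nu$ is at most half its degree, and at most a third of it
if $n=2$. Call the monomial {\em principal} if
$$\nu=1,\qquad\deg\mu=2N,\qquad\deg\zeta=n(n-1).$$
A principal monomial has weight $2N$.

First we show that, if $\tau$ has weight at least $2N$ and $\int_{\tN}\tau\ne0$,
then it is principal. Stability depends on the flag only through $L_1$. So
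forgetting the rest of the flag is a fibration of $\tN$, with fibers of complex
dimension $(n-1)(n-2)/2$, and $\mu\nu$ is pulled back from its base. Hence
$\deg\mu+\deg\nu\le2N+2(n-1)$. Combining this with the bounds on the weight, we
find
$$\deg\mu\ge2N-2(n-1),\qquad\text{and}\qquad\deg\mu\ge2N-1\ \text{ if }n=2.$$

Every point of $\N\setminus\N^s$ is a sum of semistable bundles of some ranks $r$
and $n-r$. This locus therefore has complex dimension at most
$$\max_{0<r<n}\ \bigl(N+1-2r(n-r)(g-1)\bigr)\ \le\ N+1-2(n-1).$$
In all cases, $\deg\mu$ exceeds its real dimension.

Now $\mu$ is pulled back from $\N$. Indeed, the $\ep_j$ come from the determinant
map. And $2n\alpha_2$ is the first Chern class of $\det R\Gamma(\End\bE)$, which
descends to $\N$; its inverse is ample on the fibers of the determinant map
\cite{dn}. By the dimension estimate, $\mu$ vanishes on $\N\setminus\N^s$, so it
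comes from a compactly supported class on $\N^s$.

Over $\N^s$, the map $q:\tN\to\N$ is a flag bundle, and $\nu$ descends, as it
depends only on the projectivized universal bundle. Therefore
$$\int_{\tN}\tau=\int_{\N^s}\mu\,\nu\,q_*\zeta.$$
This forces $\deg\zeta\ge n(n-1)$, so $\deg\mu+\deg\nu\le2N$. As the weight is at
least $2N$, the monomial is principal. Moreover, for any principal monomial,
$q_*\zeta$ is the number obtained by integrating $\zeta$ over the flag variety,
and $\int_{\tN}\tau=(q_*\zeta)\int_\N\mu$.

Next consider $\tZ$. On $C\times Z$ the universal bundle is the direct image of a
Poincar\'e bundle, which we normalize to be trivial over one point of the
spectral curve. By Grothendieck--Riemann--Roch, its Chern character lies in the
subring
$$\Q\ \oplus\ H^1(C)\otimes H^1(Z)\ \oplus\
H^2(C)\otimes\bigl(H^0(Z)\oplus H^2(Z)\bigr).$$
Hence on $Z$ all the $\beta_k$ and $\psi_{k,j}$ vanish, as do the $\alpha_k$ for
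$k>2$. The same computation shows that on a fiber of the determinant map,
$-\alpha_2$ is the restriction of the theta class, which is ample.

The push-forward of $\zeta$ to $Z$ is a symmetric polynomial in the $z_i$, so it
is a polynomial in the $\beta_k$, and vanishes unless it is constant. Thus again
only principal monomials have nonzero integral, and for them
$\int_{\tZ}\tau=(q_*\zeta)\int_Z\mu$.

It remains to compare $\int_\N\mu$ and $\int_Z\mu$. By tensoring with line
bundles, each of $\N$ and $Z$ is finitely covered by the product of a fiber of
the determinant map with $\Jac C$. On this product, $\alpha_2$ comes from the
first factor, and the $\ep_j$ form a basis for $H^1$ of the second. So in both
cases exactly one monomial $\mu$ has nonzero integral, namely
$\alpha_2^{N-g}\ep_1\cdots\ep_{2g}$. Let $\kappa$ be the ratio of its two
integrals. \fp

\section{Reduction modulo \boldmath$p$}
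\label{reduce}

In characteristic $p$, define integers $d$ and $c$ by $0\le d<n$ and $pd-nc=e$.
If $V$ has rank $n$ and degree $d$, then the canonical connection on
$F^*V(-c\,o)$ has residue $c$, which equals $-e/n$ in the ground field. It is
thus a twisted connection of degree $e$. Call the twisted connections obtained in
this way {\em dormant}.

Let $S$ be an integral scheme of finite type over $\Z[1/n]$, with function field
embedded in $\C$, and let $(C,o)$ be a pointed curve of genus $g$ over $S$. The
stable objects of \S\ref{review} are simple, stability is an open condition, and
they form bounded families. So $\M_1^s$, $\tM_1$ and $\tN$ exist as algebraic
spaces of finite type over $S$, compatibly with base change. Their generic fibers
are quasi-projective, so they become schemes after shrinking $S$.

\begin{stm}{Proposition}\label{meet}
Let $W\subset\M_1^s$ be a closed subset whose complex fiber is admissible. Then
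there is a dense open subset of $S$ such that, for each of its geometric points
$y$ of positive characteristic, the set of dormant connections in $W_y$ is finite
and nonempty.
\end{stm}

\pf. Fix a prime $\ell$. After shrinking $S$, we may suppose that $\ell$ is
invertible, that $\tW$ is closed in $\tM_1$, and that $W$ has a finite surjective
cover which is quasi-affine over $S$. We may also suppose that $\tN$ is smooth
and projective over $S$ for each of the degrees $0,\dots,n-1$.

Put $U=\tM_1\setminus\tW$. By Deligne's generic base change theorem \cite{del},
after shrinking again, specialization identifies the
$\overline\Q_\ell$-cohomology of the geometric fibers of $C$, $U$ and $\tN$ with
that of their complex fibers. These identifications respect products and Chern
classes, once Tate twists are trivialized compatibly. Let $\tau$ be as in
\re{tau}. Then $\tau=0$ in $H^*(U_y)$, where the universal classes are defined
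using the specialized basis $\eta_j$.

Let $y$ have characteristic $p$, and let $\tN'$ be the space of stable flagged
bundles of degree $d$ on $C'_y$. By \re{cartier}, the assignment
$V\mapsto F^*V(-c\,o)$ preserves the stability of flagged objects. So it defines
a morphism
$$\varphi:\tN'\longrightarrow(\tM_1)_y.$$
The closed set $\varphi^{-1}(\tW_y)$ is projective. Its image in $W_y$ is the set
of dormant connections there. This set is therefore proper, and it has a finite
quasi-affine cover. So it is finite.

Suppose that it is empty. Then $\varphi$ maps into $U_y$, so $\varphi^*\tau=0$.
We will compute the integral of this class.

The map $F^*$ is an isomorphism on cohomology, and multiplies the class of a
point by $p$. So the classes $\eta'_j$ defined by $F^*\eta'_j=\sqrt p\,\eta_j$
form a symplectic basis of $H^1(C'_y)$. Define the universal classes on $\tN'$
using this basis. Comparing K\"unneth components shows that $\varphi^*$ takes each
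universal class of weight $w$ to $p^{w/2}$ times the class of the same name.

Now $\tN'$ is itself a geometric fiber of $\tN$, namely the fiber over the
composite of $y$ with Frobenius. By \re{sp}, integrals of universal classes on it
do not depend on the symplectic basis. Nor do they depend on the trivialization
of the Tate twist. For changing this by a factor $u$ multiplies each universal
class of degree $i$ by $u^{i/2}$, and the integration map by $u^{-D}$. So these
integrals agree with those on the complex fiber, and
$$0=\int_{\tN'}\varphi^*\tau=\sum_w p^{w/2}\int_{\tN}\tau_w.$$

The terms with $w$ odd vanish, by \re{sp} applied to $-1$. So by \re{tau} and
\re{top}, the right-hand side is a polynomial in $p$ of degree exactly $N$. It
depends on $y$ only through $d$, which takes finitely many values. Remove from
$S$ the finitely many primes which are roots of these polynomials. Then the
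supposition is contradicted. \fp

\section{Proof of the main results}
\label{wrap}

All that remains is to make \re{meet} uniform and to count dimensions. Tensoring
$V$ and $F^*V$ by line bundles supported at the basepoint, as in
\S\ref{reduce}, we may pass freely between connections of degree divisible by $p$
and twisted connections of degree $e$ with $0\le e<n$.

\pf\ of \re{main}. Any such $V$ is stable, by \re{cartier}. We must show that,
for large $p$, every leaf contains a finite nonzero number of dormant
connections.

The triples $(C,o,(H,\theta))$, with $(H,\theta)$ stable of rank $n$ and degree
$e$, form a bounded family. So they all occur as geometric points of a single
scheme of finite type over $\Z[1/n]$. Suppose that counterexamples occur in
infinitely many characteristics. The closure of their images in this scheme then
has an irreducible component $S$ which dominates $\Spec\Z$, and in which they are
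dense.

Embed the function field of $S$ in $\C$. The leaves form a constructible subset
$W$ of the relative moduli space $\M_1^s$ over $S$. Its complex fiber is
admissible by \re{leaf}, so $W$ is closed after shrinking $S$. By \re{meet}, a
dense open subset of $S$ contains no counterexample. This is a contradiction. \fp

\begin{stm}{Lemma}\label{unique}
Let $E^\bullet$ be a transverse filtration with stable associated graded
$(H,\theta)$, and let $G^\bullet$ be another transverse filtration of the same
connection by subsheaves. Suppose either that $G^i$ and $E^i$ have the same rank
and degree for all $i$, or that $G^\bullet$ also has stable associated graded.
Then the two agree up to a shift of the index.
\end{stm}

\pf. For a sheaf $Q$, write $\deg'Q=n\deg Q-\deg E\rk Q$. Let $H^{(k)}\subset H$
be the sum over $j$ of the images of $G^{j+k}\cap E^j$ in $H_j$. It is
$\theta$-invariant. Since $\deg'E=0$, the following sums are finite, and
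$$\sum_k\deg'H^{(k)}=\sum_{i,j}(i-j)\deg'\gr_G^i\gr_E^jE
=\sum_i\deg'G^i-\sum_j\deg'E^j.$$
By stability, each term on the left is negative unless $H^{(k)}$ is $0$ or $H$.
The right-hand side vanishes: in the first case by hypothesis, and in the second
by symmetry. So $\gr_G^i\gr_E^jE$ is nonzero for only one value of $i-j$, which
is the assertion. \fp

\pf\ of \re{strata}. The criterion for nonemptiness follows from \re{main}. If $n$
and $d$ are coprime, then so are $n$ and $pd$, and the last assertion follows
from \re{filt} and \re{unique}.

For the rest, work over an \'etale chart $B$ of $\N^s$ carrying a universal
bundle. Transverse filtrations of $F^*V$ by subsheaves, with the ranks and
degrees prescribed by $\mathbf t$, form a projective $B$-scheme $P$. Let
$P^\circ$ be the open subset where the associated graded is locally free and
stable. By \re{unique}, a fiber of $P$ meeting $P^\circ$ is a single point. So the
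image of $P^\circ$ is the difference of the closed images of $P$ and
$P\setminus P^\circ$. Thus $\N_{\mathbf t}$ is locally closed, and it suffices to
show that $P^\circ$ has pure dimension $\delta(\mathbf t)$.

At a point of $P^\circ$, let $\End_w$ be the part of $\End H$ raising the grading
by $w$, and consider the complexes
$$\mathcal C_w=\bigl[\,\End_w\xrightarrow{\ [\theta,\cdot\,]\ }
\End_{w-1}\otimes K\,\bigr].$$
The Serre dual of $\mathcal C_w$ is $\mathcal C_{1-w}$. By stability,
$h^0(\mathcal C_0)=h^2(\mathcal C_1)=1$, and every other $h^0$ and $h^2$
vanishes. Riemann--Roch and duality then give
$$h^1(\mathcal C_0)=\delta(\mathbf t),\qquad
\sum_{w\le0}h^1(\mathcal C_w)=N.$$

The moduli space of stable systems of type $\mathbf t$ has tangent space
$\mathbb H^1(\mathcal C_0)$. By \re{main}, the map to it from $P^\circ$ has finite
fibers. So $\dim P^\circ\le\delta(\mathbf t)$.

Conversely, let $\End^w$ be the induced filtration of $\End F^*V$. The
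obstructions to extending a transverse filtration along a deformation of $V$ lie
in $\mathbb H^1$ of the complex
$$\End/\End^0\xrightarrow{\ \nabla\ }(\End/\End^{-1})\otimes K.$$
Its graded pieces are the $\mathcal C_w$ with $w<0$, so this space has dimension
$N-\delta(\mathbf t)$. Since $B$ is smooth of dimension $N$, every component of
$P^\circ$ has dimension at least $\delta(\mathbf t)$. \fp

\pf\ of \re{hn}(a). If two successive slopes differ by more than $2g-2$, then the
corresponding step $E^i$ of the Harder--Narasimhan filtration has no nonzero map
to $(E/E^i)\otimes K$. It is therefore invariant, and the connection is unstable.
So the inequalities are necessary.

Suppose that they hold. If the $m_i$ are all equal, apply \re{main} to a stable
bundle $H$ with $\theta=0$. Otherwise, the inequalities allow us to choose line
bundles $H_{n-i}$ of degree $m_i$ with all the maps
$\theta:H_j\to H_{j-1}\otimes K$ nonzero. The invariant subbundles are the sums
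$H_0\oplus\dots\oplus H_j$, so this system is stable. By \re{main}, some $F^*V$ is
a successive extension of these line bundles, in order of nonincreasing degree.
Its slopes are therefore the $m_i$. \fp

\pf\ of \re{hn}(b). We first check that, for large $p$, a bundle $E$ of rank $n$
and degree $pd$ has a stable connection if and only if it is indecomposable.

Under either hypothesis, its successive slopes differ by at most $2g-2$. So
$|n\deg G-pd\rk G|$ is bounded in terms of $g$ and $n$, whenever $G$ is a direct
summand or a subbundle of slope at least that of $E$. On the other hand, if $E$
has a connection and $G$ is a nonzero proper summand or invariant subbundle, then
$G$ has a connection, so $p$ divides $\deg G$. The number above is then a
multiple of $p$, and it is nonzero by coprimality. So for large $p$, a bundle
with a stable connection is indecomposable, and every connection on an
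indecomposable bundle is stable.

An indecomposable $E$ does have a connection, by Atiyah's argument \cite{at}. Its
endomorphisms are sums of scalars and nilpotents. The Atiyah class pairs to zero
with the nilpotents, and pairs with the identity to give the degree, which is $0$
in the ground field.

Now repeat the proof of \re{main}, using \re{bundle} in place of \re{leaf}, and
noting that the closure of a constructible set commutes with passage to fibers
over a dense open subset of $S$. We find that, for large $p$, the closure of every
nonempty $\Lambda_E$ contains a finite nonzero number of dormant connections.

In particular, $V\mapsto F^*V$ is finite-to-one. The criterion for nonemptiness
follows too, since polygons can only rise under specialization. And if $m$ is the
number of moduli in the statement, then $\dim\N_{\ge\Pi}\le m$.

For the reverse inequality, let $M$ be the moduli space of stable connections of
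rank $n$ and degree $pd$. It is smooth of dimension $2N$, since the trace-free
obstruction space vanishes. Let $M_{\ge\Pi}$ be the closed subset where the
polygon lies on or above $\Pi$. It is a disjoint union of sets $\Lambda_E$, each
of dimension $N$, so it has an irreducible component $X$ of dimension at least
$m+N$. The irreducible set $\Lambda_E$ through a general point of $X$ lies in $X$,
and so does its closure. Hence $X$ contains a dormant connection.

The inverse image of $X$ under $F^*:\N^s\to M$ is thus nonempty. As $M$ is
smooth, its dimension is at least $\dim X+N-2N\ge m$. It lies in $\N_{\ge\Pi}$,
and the proof is complete. \fp

\section{Relation to other work}
\label{other}

When the $H_i$ are line bundles and the maps $\theta$ are isomorphisms, the leaf
is a space of opers. Then \re{main} reduces to the existence and finiteness of
dormant opers, which Joshi and Pauly \cite{jp1} prove with an explicit bound on
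$p$. They later introduced opers of higher type \cite{jp2}, where the $H_i$ have
rank $r$ and the maps are still isomorphisms. Such a system is stable when $H_0$
is. So \re{main} shows that every stable $H_0$ of suitable degree comes from
finitely many dormant opers of type $r$, and from at least one. By \re{strata},
these form a family of dimension $r^2(g-1)+1$.

The number computed in \S\ref{reduce} is a polynomial in $p$. Counts of this kind
have been evaluated exactly in a few cases: by Wakabayashi \cite{wak} for dormant
opers, and by Kondo and Wakabayashi for the generic degree of $V\mapsto F^*V$ in
rank 2, which Zhang \cite{zhang} showed to be a polynomial. We have needed only
the leading term, and this is what makes an arbitrary leaf accessible.

Two ingredients of the argument have close precedents. The rescaling of universal
classes by Frobenius was used by de Cataldo, Maulik, Shen and Zhang \cite{dmsz}
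to compare the cohomology rings of Higgs moduli spaces of different degrees. And
proving that an intersection is nonempty by isolating the highest power of $p$ is
the method applied to the graph of Frobenius by Hrushovski and by Varshavsky
\cite{var}.

Lastly, the reason why \re{hn}(b) is confined to closed strata can be seen in
\re{zero}. When $H$ is an unstable bundle, the terms of the sum may have either
sign, so the lemma does not force $\Lambda_E$ to be closed. We find a dormant
connection in its closure, but perhaps only on the boundary. It remains open
whether, for large $p$, every indecomposable bundle of degree divisible by $p$ is
a Frobenius pull-back.

\end{document}
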